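\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}

\title[Intrinsic volumes determine a 3D ellipsoid]{A short proof that intrinsic volumes\\ determine a three-dimensional ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Petrov and A.~Tarasov proved that an ellipsoid in $\R^3$ is determined up to congruence by its volume, surface area and mean width. We deduce their theorem from a single inequality for the mean width, obtained by shifting the variable in a one-dimensional integral.
\end{abstract}

\maketitle

\section{Introduction}

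\subsection{Intrinsic volumes}

Write $B_k$ for the unit ball of $\R^k$ and $\kappa_k$ for its volume. By Steiner's formula, the volume of the $t$-neighbourhood of a convex body $K\subset\R^n$ is a polynomial in $t\ge0$:
\[
\Vol(K+tB_n)=\sum_{k=0}^n\kappa_{n-k}V_k(K)\,t^{n-k}.
\]
The numbers $V_k(K)$ are the \emph{intrinsic volumes} of $K$. In $\R^3$, the number $V_1$ is twice the mean width, $V_2$ is half the surface area, and $V_3$ is the volume.

An ellipsoid has as many semiaxes as it has non-constant intrinsic volumes. In 2017 A.~Gusakova and D.~Zaporozhets proposed the following (see \cite{PT}).

\begin{conjecture}
The numbers $V_1(\E),\dots,V_n(\E)$ determine an ellipsoid $\E\subset\R^n$ up to congruence.
\end{conjecture}

This note gives a new proof of the case $n=3$, which is due to Petrov and Tarasov \cite{PT}.

\begin{theorem}\label{main}
Two ellipsoids in $\R^3$ with equal volumes, equal surface areas and equal mean widths are congruent.
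\end{theorem}

The proof in \cite{PT} shows that a Jacobian does not vanish and analyses the topology of the curve on which $V_1$ and $V_3$ are constant. Myroshnychenko, Tatarko and Yaskin \cite{MTY1} found a shorter one. They convert the data into dual volumes of orders $-1$, $3$ and $4$. Using analytic continuation and a polarity relation for dual volumes, they obtain a function with two vanishing moments, and then count its sign changes. Recently the same authors proved the conjecture for all $n$ \cite{MTY2}. There they show that an averaged Jacobi matrix is invertible, with the help of the Alexandrov--Fenchel and Newton inequalities.

Each of these proofs has to treat the equations for $V_1$ and $V_2$ together, as a system. Here we prove a monotonicity property of $V_1$ alone (Lemma~\ref{key}), and the theorem follows by symmetry. No Jacobian, moment problem or count of sign changes is needed: once $V_1$ is written as a one-dimensional integral, the lemma reduces to $s+1/s\ge2$. The lemma and its proof by a shift are the new ingredients. The formulas we use are known, and we include their short derivations.

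\subsection{Formulas for the mean width and the surface area}

Let $\E=AB_3$, where $A=\diag(a,b,c)$ and $a,b,c>0$. The width of $\E$ in a direction $u\in S^2$ is $2|Au|$. Hence
\begin{equation}\label{width}
V_1(\E)=\frac1\pi\int_{S^2}|Au|\,du=\sqrt{2\pi}\;\mathbb{E}\sqrt{a^2x^2+b^2y^2+c^2z^2},
\end{equation}
where $x,y,z$ are independent standard Gaussian variables. The second equality holds because the direction of $(x,y,z)$ is uniform and independent of its length, whose mean is $\sqrt{8/\pi}$.

The polar ellipsoid $\E^*=A^{-1}B_3$ has semiaxes $1/a$, $1/b$, $1/c$. The map $A$ takes $S^2$ onto $\partial\E$ and multiplies areas in the plane $u^\perp$ by $abc\,|A^{-1}u|$. Therefore
\begin{equation}\label{area}
V_2(\E)=\frac{abc}{2}\int_{S^2}|A^{-1}u|\,du=\frac\pi2\,abc\,V_1(\E^*).
\end{equation}
This is a special case of \cite[Proposition 4.8]{KZ}. Formulas \eqref{width} and \eqref{area} are also the starting point of \cite{PT}.

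\section{Proof of Theorem \ref{main}}

\begin{definition}
An ellipsoid with semiaxes $a,b,c$ is \emph{normalized} if $abc=1$. Its \emph{parameters} are then
\[
p=a^2+b^2+c^2,\qquad q=\frac1{a^2}+\frac1{b^2}+\frac1{c^2}.
\]
\end{definition}

The parameters determine a normalized ellipsoid up to congruence, since
\begin{equation}\label{vieta}
(s+a^2)(s+b^2)(s+c^2)=s^3+ps^2+qs+1.
\end{equation}
The polar ellipsoid is again normalized, and its parameters are $(q,p)$. The next lemma is proved in Section~\ref{sec:key}.

\begin{lemma}\label{key}
Let $\E_1,\E_2$ be normalized ellipsoids with parameters $(p_1,q_1)$, $(p_2,q_2)$. If $p_1+q_1\ge p_2+q_2$ and $p_1>p_2$, then $V_1(\E_1)>V_1(\E_2)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\E_1,\E_2$ be non-congruent ellipsoids of equal volume. After a common dilation both are normalized, and we number them so that $p_1+q_1\ge p_2+q_2$. Since $(p_1,q_1)\ne(p_2,q_2)$, we have $p_1>p_2$ or $q_1>q_2$.

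If $p_1>p_2$, Lemma~\ref{key} gives $V_1(\E_1)>V_1(\E_2)$. If $q_1>q_2$, it gives $V_1(\E_1^*)>V_1(\E_2^*)$, which by \eqref{area} means $V_2(\E_1)>V_2(\E_2)$. So the ellipsoids differ in mean width or in surface area.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec:key}

\subsection{A one-dimensional formula for $V_1$}

For $T>0$, the substitution $s=T/(2t)$ and an integration by parts give
\[
\int_0^\infty\bigl(1-e^{-T/(2s)}\bigr)\frac{ds}{\sqrt s}
=\sqrt{\frac T2}\int_0^\infty\frac{1-e^{-t}}{t^{3/2}}\,dt=\sqrt{2\pi T}.
\]
Put $T=a^2x^2+b^2y^2+c^2z^2$ and take expectations. The integrand is positive, so the expectation may be taken under the integral sign. Since $\mathbb{E}\,e^{-a^2x^2/(2s)}=(1+a^2/s)^{-1/2}$, formula \eqref{width} becomes
\begin{equation}\label{onedim}
V_1(\E)=\int_0^\infty\Bigl(\frac1{\sqrt s}-\frac1{\sqrt{R(s)}}\Bigr)ds,
\qquad R(s)=\frac{(s+a^2)(s+b^2)(s+c^2)}{s^2}.
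\end{equation}
By \eqref{vieta}, the function $R$ of the normalized ellipsoid $\E_i$ is
\[
R_i(s)=s+p_i+\frac{q_i}{s}+\frac1{s^2}.
\]

\subsection{Shifting the variable}

Write $p_1=p_2+2\delta$. The hypotheses of the lemma say that $\delta>0$ and $q_2\le q_1+2\delta$. Some semiaxis of $\E_1$ is at most $1$, so $q_1\ge1$, and thus $s+q_1/s\ge2$ for all $s>0$. It follows that
\[
q_2\le q_1+\delta\Bigl(s+\frac{q_1}{s}\Bigr)<(s+\delta)\Bigl(\delta+\frac{q_1}{s}\Bigr).
\]
Consequently, for all $s>0$,
\[
R_2(s+\delta)<s+\delta+p_2+\Bigl(\delta+\frac{q_1}{s}\Bigr)+\frac1{s^2}=R_1(s).
\]
In terms of $f_i=1/\sqrt{R_i}$ this reads $f_1(s)<f_2(s+\delta)$. Hence, by \eqref{onedim},
\begin{align*}
V_1(\E_1)-V_1(\E_2)&=\int_0^\infty\bigl(f_2(s)-f_1(s)\bigr)\,ds\\
&\ge\lim_{N\to\infty}\int_0^N\bigl(f_2(s)-f_2(s+\delta)\bigr)\,ds
=\int_0^\delta f_2(s)\,ds>0.
\end{align*}
The last equality holds because $0<f_2(s)<1/\sqrt s$, so that $\int_N^{N+\delta}f_2(s)\,ds\to0$. \qed

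\section{Acknowledgements}

Up to a change of variable, \eqref{onedim} is the formula for the dual volume of order $-1$ in \cite[Lemma 2]{MTY1}, and a similar Gaussian computation appears in \cite[Section 3.2]{PT}. Comparing two ellipsoids through the polynomial \eqref{vieta} goes back to \cite{MTY1}. Its coefficients serve as coordinates in \cite{MTY2}, which also uses the fact that polarity reverses their order. Integral representations were used to prove monotonicity in the elementary symmetric polynomials, for entropy and related functions, by Jozsa and Mitchison \cite{JM} and by Sra \cite{Sra}.

\end{document}
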